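\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\THH}{THH}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
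\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RG}{\mathbf{R}\Gamma}

\begin{document}

\title{Finite Groups of Derived Autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derived autoequivalence group of a smooth projective
variety with big canonical or anticanonical bundle is an extension of a
group of standard autoequivalences of an open subset by a torsion-free
group. We prove the Jordan property for these groups and for many
varieties of smaller Kodaira dimension. Both results come from a theorem
about arbitrary smooth quasi-projective varieties: a finite group acting
on the derived category trivially over a dense open set acts trivially.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and $D(X)$ its bounded
derived category of coherent sheaves. The group $\Aut D(X)$ of exact
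$\C$-linear autoequivalences contains the \emph{standard} subgroup
\[
\Aut_{st}D(X)=(\Aut X\ltimes\Pic X)\times\Z ,
\]
and one would like to know how far apart the two groups can be.

They are equal when $K_X$ or $-K_X$ is ample, by Bondal and Orlov
\cite{BO}. Beyond this, the group has been computed one class of
varieties at a time. Orlov \cite{Or} treated abelian varieties, Ishii and
Uehara \cite{IU} surfaces of general type with $A_n$ configurations, and
Broomhead and Ploog \cite{BP} most toric surfaces. Uehara \cite{Ue}
treated many elliptic surfaces, Bayer and Bridgeland \cite{BB} K3
surfaces of Picard rank one, and Potter \cite{Po} and Tochitani \cite{To}
bielliptic surfaces. Few results apply without such a computation.
Rouquier \cite{Ro} identified the identity component of $\Aut D(X)$, and
Kawamata \cite{Ka} showed that if $K_X$ or $-K_X$ is big then every
autoequivalence is standard over a dense open set. What is left in that
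case is the group of autoequivalences which are the identity over this
open set. In the known examples it is a relative of a braid group, but in
general no generators are known.

We prove that this group is always torsion-free. Suppose that
$L=\omega_X^{\pm1}$ is big. For $s\in H^0(X,L^m)$ with $m>0$ let $X_s$ be
the set where $s\neq0$, and let $U_X$ be the union of those $X_s$ which
are affine. This is a dense open set, equal to $X$ when $L$ is ample. Our
main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety such that $K_X$ or $-K_X$ is big.
Restriction to $U_X$ gives an exact sequence
\[
1\longrightarrow \mathcal T(X)\longrightarrow\Aut D(X)
\overset{\rho}{\longrightarrow}(\Aut U_X\ltimes\Pic U_X)\times\Z
\]
in which $\mathcal T(X)$ is torsion-free. In particular, if $X$ is of
general type and $H^1(X,\cO_X)=0$, then $\Aut D(X)$ has a torsion-free
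subgroup of finite index, and its finite subgroups have order at most
$|\Bir X|\cdot|(\Pic U_X)_{\mathrm{tors}}|$.
\end{theorem}

The theorem covers all varieties of general type, minimal or not, and all
smooth projective toric varieties.

A group is \emph{Jordan} if there is a number $J$ such that each of its
finite subgroups has an abelian subgroup of index at most $J$. Meng and
Zhang \cite{MZ} proved that $\Aut X$ is Jordan, and Prokhorov and Shramov
\cite{PS} that $\Bir X$ is Jordan if $X$ is not uniruled. As far as we
know, all finite subgroups of $\Aut D(X)$ have been controlled only where
the whole group is known, as in the work of Fan and Lai \cite{FL} on K3
surfaces of Picard rank one. Let $\Aut_{bir}D(X)$ be the group of
autoequivalences taking the skyscraper sheaf of a general point to a
shift of a skyscraper sheaf.

\begin{theorem}\label{thm:jordan}
For every smooth projective variety $X$ the group $\Aut_{bir}D(X)$ is
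Jordan. The whole group $\Aut D(X)$ is Jordan if either
\begin{enumerate}[\upshape(a)]
\item $K_X$ or $-K_X$ is big, or
\item $\kappa(X)\geq0$ and the general fibre of the Iitaka fibration is
birational to an abelian variety or to a bielliptic surface.
\end{enumerate}
In particular, $\Aut D(X)$ is Jordan if $\kappa(X)\geq\dim X-1$ or if $X$
has maximal Albanese dimension.
\end{theorem}

Newman \cite{Ne} proved that a periodic homeomorphism of a connected
manifold which is the identity on a non-empty open set is the identity.
Both theorems rest on the following categorical version, which needs no
hypothesis on $K_X$.

\begin{theorem}\label{thm:newman}
Let $X$ be a smooth quasi-projective variety and let a finite group $G$
act on $D(X)$. If the action is trivial over a dense open set
(Definition \ref{def:trivial}), then every element of $G$ acts as the
identity functor.
\end{theorem}

We do not find generators of $\mathcal T(X)$. We also leave open whether
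$\Aut D(X)$ is Jordan for all $X$, for example for Calabi--Yau
threefolds.

To prove Theorem \ref{thm:newman} we pass to the total space of
$\omega_X$. There the problem becomes one of extending a volume form to a
Hochschild class of the equivariant category. Forms which vanish to high
order on the boundary do extend, and in large characteristic the
Frobenius exchanges the volume form for a class with this vanishing. The
use of the Frobenius goes back to Deligne and Illusie \cite{DI}, and for
categories to Kaledin \cite{Kal} and Mathew \cite{Ma}. The way in which
the vanishing is gained is taken from Hara's work on rational
singularities \cite{Ha}. A result of similar flavour in symplectic
topology is the no-torsion theorem of Atallah and Shelukhin \cite{AS}.

Section \ref{sec:prelim} collects material on group actions, Hochschild
homology, logarithmic forms and the Frobenius. Section \ref{sec:newman}
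contains the proof of Theorem \ref{thm:newman}, and Section
\ref{sec:bir} the proofs of Theorems \ref{thm:main} and
\ref{thm:jordan}.

\section{Preliminaries}\label{sec:prelim}

Varieties are irreducible and defined over $\C$. Categories are
idempotent complete stable $\infty$-categories. Hochschild complexes are
graded homologically.

\subsection{Kernels and group actions}

Let $X$ be a smooth quasi-projective variety. By a \emph{kernel} we mean
a perfect complex on $X\times X$ whose support is proper over both
factors. We write $\circ$ for convolution and $\Aut D(X)$ for the group
of isomorphism classes of invertible kernels. For projective $X$ this is
the usual group \cite[Theorem 5.14]{Hu}. The left and right adjoints of
an invertible kernel $P$ agree, so
\begin{equation}\label{eq:serre}
P\otimes p_1^*\omega_X\cong P\otimes p_2^*\omega_X .
\end{equation}

An \emph{action} of a finite group $G$ on $D(X)$ consists of invertible
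kernels $P_g$ and associative isomorphisms
$\mu_{g,h}\colon P_g\circ P_h\to P_{gh}$. An invertible kernel has
automorphism group $\cO(X)^*$ and no negative self-extensions. Hence
there are no higher coherence conditions, and $G$ acts on the
$\infty$-category $\Perf(X)$.

\begin{definition}\label{def:trivial}
Let $U\subset X$ be open and dense. An invertible kernel $P$ is
\emph{the identity over $U$} if $P\cong\cO_\Delta$ on $U\times X$. An
action of $G$ is \emph{trivial over $U$} if there are isomorphisms
$u_g\colon\cO_\Delta\to P_g$ on $U\times X$ with
$\mu_{g,h}(u_g\circ u_h)=u_{gh}$.
\end{definition}

Suppose that $P$ is the identity over $U$ and let $\Phi$ be its functor.
For $x\in U$ and $y\neq x$ we have
$\Hom^*(\Phi\cO_y,\cO_x)=\Hom^*(\Phi\cO_y,\Phi\cO_x)=0$. Thus $P$ is
supported on $\Delta\cup(W\times W)$, where $W=X\setminus U$.

\subsection{Hochschild homology}

Let $\Lambda$ be a regular ring of finite dimension and $\cC$ a
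$\Lambda$-linear category. We write $\HH(\cC)$ for the Hochschild complex
relative to $\Lambda$, with its circle action, and
$\HP(\cC)=\HH(\cC)^{tS^1}$. We call $\cC$ \emph{smooth and bounded} if
$\cC\simeq\Perf(B)$ for a dg algebra $B$ which has bounded homology and
is perfect as a bimodule. We do not require $\cC$ to be proper.

If a finite group $G$ of order invertible in $\Lambda$ acts on $\cC$,
then $\cC^G$ denotes the category of equivariant objects. Each of these
is a summand of an induced object.

\begin{lemma}\label{lem:sectors}
Let $T$ be smooth and quasi-projective of relative dimension $n$ over
$\Lambda$. Let a cyclic group $G$ of order invertible in $\Lambda$ act by
kernels $P_g$. Then $\cC=\Perf(T)^G$ is smooth and bounded, and
\[
\HH(\cC)\simeq\bigoplus_{g\in G}\RG(T,\mathbf L\Delta^*P_g)_G .
\]
In particular $\HH(\cC)$ is bounded, and
\[
\HH_n(\cC)\cong\bigoplus_{g\in G}
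\Hom(\cO_\Delta,P_g\otimes p_1^*\omega_T)_G .
\]
\end{lemma}

\begin{proof}
Let $B_0$ be the endomorphism algebra of a generator of $\Perf(T)$. It is
smooth and bounded. The induced object generates $\cC$, and its
endomorphism algebra is $B=\bigoplus_gB_g$, where $B_g$ is the perfect
$B_0$-bimodule given by $P_g$. As $|G|$ is invertible, the bimodule $B$
is a summand of $B\otimes_{B_0}B$, and so it is perfect.

Grade the cyclic bar complex of $B$ by the product of the degrees of the
tensor factors. This gives the usual decomposition of $\HH(B)$ into the
coinvariants of the traces $\HH(B_0,B_g)$. The trace of a kernel $P$ is
$\RG(T,\mathbf L\Delta^*P)$. The last formula follows from
$\Delta^!=\mathbf L\Delta^*\otimes\omega_T^{-1}[-n]$.
\end{proof}

\subsection{Logarithmic forms}\label{sec:log}

Let $Y$ be smooth and quasi-projective of relative dimension $n$ over
$\Lambda$, and let $E=\sum_{i=1}^rE_i$ be a relative simple normal
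crossing divisor. Let $\cH=\HH(\cO_Y)$. This is a sheaf of commutative
algebras with circle action. Its homology sheaves are the $\Omega^q_Y$,
and the Connes operator is the de Rham differential.

The filtration of $\cO_Y$ by the ideals $\cO_Y(-wE_i)$ induces a
multiplicative filtration of $\cH$ by $S^1$-equivariant $\cH$-modules
$F_i^w$. For $w\geq1$ put
\[
\cF^w=F_1^w\otimes_{\cH}\dots\otimes_{\cH}F_r^w .
\]
These modules form a tower $\dots\to\cF^2\to\cF^1\to\cH$.

\begin{lemma}\label{lem:log}\leavevmode
\begin{enumerate}[\upshape(1)]
\item The $q$-th homology sheaf of $\cF^w$ is $\Omega^q_Y(\log E)(-wE)$.
In particular, $\RG(Y,\cF^1)$ has $n$-th homology $H^0(Y,\omega_Y)$.
\item $\RG(Y,\cF^1)$ is the total fibre of the cube $I\mapsto\HH(E_I)$,
where $E_I=\bigcap_{i\in I}E_i$ and $E_\emptyset=Y$.
\item If $\Lambda$ is a field of characteristic $p\geq w$, then
$\RG(Y,\cF^w)^{tS^1}\to\RG(Y,\cF^1)^{tS^1}$ is an equivalence.
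\end{enumerate}
\end{lemma}

\begin{proof}
By \'etale base change we can check (1) on affine space, with $E$ a union
of coordinate hyperplanes $x_i=0$. There $\cF^w$ is the summand of weight
at least $w$ in each of these $x_i$, where $x_i$ and $dx_i$ both have
weight one.

Part (2) holds because $F_i^1$ is the fibre of $\cH\to\HH(\cO_{E_i})$,
the $E_i$ are transversal, and $\HH$ commutes with derived tensor
products of commutative algebras.

For (3), the quotient of $\Omega^\bullet_Y(\log E)(-E)$ by
$\Omega^\bullet_Y(\log E)(-wE)$ is filtered with graded pieces
$\Omega^\bullet_Y(\log E)(-D)|_{E_i}$, where the coefficient $a$ of $E_i$
in $D$ satisfies $0<a<w$. On a coordinate chart, contraction with
$x_i\partial/\partial x_i$ is a homotopy from multiplication by $a$ to
zero. So the quotient complex is acyclic on each affine chart. The Tate
spectral sequence now gives (3) on each chart, and a finite affine cover
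gives it on $Y$.
\end{proof}

The next lemma is an equivariant form of the fact that a section with
poles along $E$ becomes regular after multiplying by a power of the
equation of $E$.

\begin{lemma}\label{lem:poles}
Let $\cN$ be a bounded $S^1$-equivariant $\cH$-module whose homology
sheaves are quasi-coherent and supported on $E$. Then each equivariant
$\cH$-linear map $\cH\to\cN$ becomes equivariantly null-homotopic on
$\cF^w$ for $w\gg0$.
\end{lemma}

\begin{proof}
We show that
$\varinjlim_w\mathbf R\!\Hom_{\cH}(\cF^w,\cN)^{hS^1}=0$. The $\cF^w$ are
connective and $\cN$ is bounded, so the complexes
$\mathbf R\!\Hom_{\cH}(\cF^w,\cN)$ are bounded above uniformly in $w$.
The colimit therefore commutes with homotopy fixed points, and we may
forget the circle action.

Using a finite affine cover and the truncations of $\cN$, we may assume
that $Y=\Spec A$, that $E$ has an equation $h$, and that $\cN$ is an
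$A$-module $N$ in which every element is killed by a power of $h$. By
Lemma \ref{lem:log}(1), multiplication by $h^{w-1}$ identifies $\cF^1$
with $\cF^w$, and the maps in the tower become multiplication by $h$. The
colimit is thus
\[
\mathbf R\!\Hom_A(\cF^1\otimes_{\cH}A,N)[h^{-1}] .
\]
The complex $\cF^1\otimes_{\cH}A$ is connective and has finitely
generated homology in each degree. Hence it is represented by a complex
of finite free modules, and the displayed complex is zero.
\end{proof}

\subsection{The Frobenius}\label{sec:frob}

Let $k$ be a finite field of characteristic $p$. We recall the following
facts about the topological Hochschild homology of a $k$-linear category
$\cC$ from \cite{NS} and \cite[\S\S2--3]{Ma}.

\begin{enumerate}[(F1)]
\item We have $\THH_*(k)=k[\sigma]$ with $\sigma$ of degree $2$, and
$\THH(\cC)/\sigma\simeq\HH(\cC)$.
\item For each $S^1$-equivariant $\THH(k)$-module $N$ there is a natural
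equivalence $N^{tC_p}\simeq(N/\sigma)^{tS^1}$. The cyclotomic Frobenius
is therefore a natural map
\[
\varphi\colon\THH(\cC)\to\THH(\cC)^{tC_p}\simeq\HP(\cC).
\]
It is semilinear over $\THH(k)$, and $\varphi(\sigma)$ is invertible. For
$\cC=\Perf(k)$ it is an isomorphism in non-negative degrees.
\item The map of $E_\infty$-rings
$\THH(W_2(k))\to\tau_{\leq2p-2}\THH(k)$ factors through $k$.
\end{enumerate}

By (F3) and base change, a lift of $\cC$ to $W_2(k)$ gives an equivalence
\[
\THH(\cC)/\sigma^p\simeq\HH(\cC)\otimes_k\tau_{\leq2p-2}\THH(k).
\]
Taking the coefficient of $\sigma^i$ for $0\leq i<p$ defines maps
\[
c_i\colon\THH_{m+2i}(\cC)\to\HH_m(\cC),
\]
which are natural for functors that lift. Here $c_0$ is reduction modulo
$\sigma$, and $c_i(\sigma^iy)=c_0(y)$. Moreover, $c_0$ is surjective in
degree $m$ if $\THH_{m-2p-1}(\cC)=0$. All of this applies equally to the
total fibre of a cube of categories which lifts.

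The following is a form of Kaledin's noncommutative Cartier isomorphism
\cite{Kal}. It is proved in \cite{Ma} for smooth and proper categories,
but we need it without properness.

\begin{lemma}\label{lem:cartier}
Let $\cC$ be smooth and bounded over $k$, with $\HH_j(\cC)=0$ for $j>b$.
Then $\varphi\colon\THH_j(\cC)\to\HP_j(\cC)$ is bijective for $j>b$.
\end{lemma}

\begin{proof}
By (F1), multiplication by $\sigma$ is bijective in degrees above $b$. So
by (F2) it is enough to prove that $\varphi$ is bijective in all
sufficiently large degrees.

Write $\cC=\Perf(B)$. For each bimodule $M$ the Tate diagonal gives a
natural map
\[
\varphi_M\colon\THH(B,M)\to\THH(B,M^{\otimes_Bp})^{tC_p},
\]
which is $\varphi$ for $M=B$ and is compatible with the cyclic invariance
of $\THH$ \cite[Theorems D and E]{KMN}. Both sides are exact in $M$. For
the target this is because the mixed terms in the $p$-th power of an
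extension are induced from the trivial subgroup of $C_p$, as in
\cite[Proposition III.1.1]{NS}. Thus the bimodules for which $\varphi_M$
is bijective in large degrees form a thick subcategory. As $B$ is smooth,
it suffices to treat $M=B\otimes_kB$.

Cyclic invariance identifies $\varphi_{B\otimes_kB}$ with the
corresponding map $\varphi_V$ for the algebra $k$ and the complex $V=B$.
As $B$ is bounded, exactness reduces us to a vector space
$V=\bigoplus_Ik$. Then $\THH(k,V^{\otimes p})$ is the sum of
$\bigoplus_I\THH(k)$ and an induced object. By (F2) its Tate construction
is $(\bigoplus_Ik)^{tS^1}=\bigoplus_Ik^{tS^1}$. So $\varphi_V$ is a
direct sum of copies of the Frobenius of $\THH(k)$, and is bijective in
non-negative degrees.
\end{proof}

\section{Proof of Theorem \ref{thm:newman}}\label{sec:newman}

We first treat varieties with a volume form.

\begin{proposition}\label{prop:cy}
Let $T$ be a smooth quasi-projective variety of dimension $n$ with a
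nowhere vanishing $n$-form $\theta$. Let a finite group $G$ act on
$D(T)$, trivially over a dense open set $U$. Then each $u_g$ extends to
an isomorphism $\cO_\Delta\to P_g$ on $T\times T$.
\end{proposition}

We may assume that $G$ is cyclic and $U$ is affine. Put $W=T\setminus U$.
Choose a projective birational morphism $Y\to T$ which is an isomorphism
over $U$, such that $Y$ is smooth and $E=Y\setminus U$ is a simple normal
crossing divisor.

All of these data, including $P_g$, $\mu_{g,h}$ and $u_g$, are defined
over a finitely generated subring $\Lambda\subset\C$. We keep the same
letters for the models. After localizing $\Lambda$ we may assume that it
is smooth over $\Z$, that $|G|$ is invertible, that the properties above
hold over $\Lambda$, and that $U$ is dense in each fibre of $T$. Put
\[
\cC=\Perf(T)^G,\qquad \cC_U=\Perf(U)^G=\Perf(\cO(U)[G]),
\]
where the last identification uses the $u_g$. Let
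$\iota\colon\Perf(U)\to\cC_U$ give a complex the trivial equivariant
structure. On Hochschild homology it is the map
\begin{equation}\label{eq:iota}
\iota\colon\HH_*(U)\to\HH_*(U)\otimes\Lambda[G],\qquad
\eta\mapsto\frac1{|G|}\sum_{g\in G}\eta\otimes g .
\end{equation}
By Lemma \ref{lem:sectors}, our task is to extend $\iota(\theta|_U)$ to
$\cC$. We begin with classes which vanish to high order along $E$.

\begin{lemma}\label{lem:extend}
For some $w\geq1$ there is a homotopy commutative square of
$\Lambda$-linear, $S^1$-equivariant maps
\[
\begin{tikzcd}
\RG(Y,\cF^w)\arrow{r}{\alpha}\arrow{d} & \HH(\cC)\arrow{d}\\
\HH(U)\arrow{r}{\iota} & \HH(\cC_U)
\end{tikzcd}
\]
whose vertical maps are the restrictions to $U$.
\end{lemma}

\begin{proof}
The category $\cC$ is not linear over $Y$, so we introduce one that is.
Let $\Gamma\subset Y\times T$ be the graph of $Y\to T$. Let $\Sigma$ be
the family of closed subsets of $\Gamma\cup(E\times W)$ which are proper
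over $T$, and let $\cD_0\subset\Perf(Y\times T)$ consist of the complexes
with support in $\Sigma$. The support of $P_g$ lies in
$\Delta\cup(W\times W)$ and is proper over both factors. Hence the action
of $G$ through the second factor of $Y\times T$ preserves $\cD_0$. The
category $\cD=\cD_0^G$ is linear over $\Perf(Y)$, and pushing forward to
$T$ gives a functor $q\colon\cD\to\cC$.

For $V\subset Y$ open put $\cD_V=\cD\otimes_{\Perf(Y)}\Perf(V)$. Then
$\cM(V)=\HH(\cD_V)$ defines an $S^1$-equivariant $\cH$-module $\cM$ with
quasi-coherent homology sheaves. We claim that it is bounded. As in Lemma
\ref{lem:sectors}, $\cM(V)$ is a summand of the sum over $g$ of the
traces of $g$ on $(\cD_0)_V$. This trace equals the trace, on all
quasi-coherent complexes on $V\times T$, of the composite of $g$ with
local cohomology along $\Sigma$. So it is
\[
\RG_\Sigma\bigl(V\times T,\ \cH\boxtimes\mathbf L\Delta^*P_g\bigr),
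\]
which is bounded because $Y\times T$ is noetherian of finite dimension.

Let $j\colon U\to Y$ be the inclusion. Over $U$, the $u_g$ make
$\cO_\Gamma$ into an equivariant object, that is, an object of $\cD_U$.
Tensoring with it is a $\Perf(U)$-linear functor
$e\colon\Perf(U)\to\cD_U$. This induces an equivariant $\cH$-linear map
\[
\cH\to\mathbf Rj_*(\cM|_U).
\]
The cone of $\cM\to\mathbf Rj_*(\cM|_U)$ satisfies the hypotheses of
Lemma \ref{lem:poles}. So for $w\gg0$ the restriction of this map to
$\cF^w$ lifts to an equivariant map $\cF^w\to\cM$. Define $\alpha$ by
taking global sections and applying $q$.

An object of $\cD$ which vanishes over $U\subset Y$ is supported on
$E\times W$, so its image under $q$ is supported on $W$. Hence $q$
induces a functor $\cD_U\to\cC_U$. Its composite with $e$ is $\iota$,
which shows that the square commutes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cy}]
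Fix $w$ as in Lemma \ref{lem:extend}. Let $k$ be the residue field of a
closed point of $\Spec\Lambda$, let $p$ be its characteristic, and denote
base change to $k$ by a subscript. As $\Lambda$ is smooth over $\Z$, the
map $\Lambda\to k$ lifts to $W_2(k)$. So all our categories and functors
lift to $W_2(k)$.

By Lemma \ref{lem:sectors} there is $b\geq n$, independent of $k$, with
$\HH_j(\cC_k)=0$ for $j>b$. Fix $i$ with $n+2i>b$. Let $\THH(Y_k,E_k)$ be
the total fibre of the cube $I\mapsto\THH(E_{I,k})$. It vanishes in
degrees below $-n-r$, where $r$ is the number of components of $E$. After
inverting finitely many primes in $\Lambda$ we may assume that
\[
p>\max(w,\ i,\ n+r)
\]
for every $k$.

By Lemma \ref{lem:log}(1) and (2), the pullback of $\theta$ to $Y_k$ is a
class of degree $n$ in
\[
\RG(Y_k,\cF^1)\simeq\THH(Y_k,E_k)/\sigma .
\]
By Section \ref{sec:frob} it equals $c_0(y)$ for some
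$y\in\THH_n(Y_k,E_k)$. The class $\varphi(y)$ lies in the $n$-th homology
of $\RG(Y_k,\cF^1)^{tS^1}$. By Lemma \ref{lem:log}(3) it lifts to
$\RG(Y_k,\cF^w)^{tS^1}$. Applying the base change of $\alpha$, we obtain
$x\in\HP_n(\cC_k)$ with
\[
x|_U=\iota(\varphi(y|_U))=\varphi(\iota(y|_U)).
\]

By Lemma \ref{lem:cartier} there is $z\in\THH_{n+2i}(\cC_k)$ with
$\varphi(z)=\varphi(\sigma)^ix$. The same lemma, applied to $\cC_{U,k}$,
shows that $z|_U=\sigma^i\iota(y|_U)$. Therefore
\[
c_i(z)|_U=c_i\bigl(\sigma^i\iota(y|_U)\bigr)=\iota(c_0(y|_U))
=\iota(\theta|_U).
\]
So $\iota(\theta|_U)$ extends to $\HH_n(\cC_k)$.

Take the $g$-component in Lemma \ref{lem:sectors} and use
\eqref{eq:iota}. We find that $u_g\otimes\theta$ extends to a morphism
$\cO_\Delta\to P_g\otimes p_1^*\omega_T$ on $T_k\times T_k$. Since
$\theta$ vanishes nowhere, $u_g$ extends to a morphism
$v_g\colon\cO_\Delta\to P_g$ there. The convolution $v_g\circ v_{g^{-1}}$
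is a function on $T_k$ which equals $1$ on $U_k$, and hence everywhere.
As the kernels are invertible, $v_g$ is both a split monomorphism and a
split epimorphism. So it is an isomorphism.

Thus on every closed fibre $P_g$ is a line bundle on the diagonal,
generated by the rational section $u_g$. By generic flatness the same
holds on the generic fibre, and so over $\C$.
\end{proof}

We now remove the volume form.

\begin{proof}[Proof of Theorem \ref{thm:newman}]
Suppose that the action is trivial over $U$. View $\omega_X^{-1}$ as a
kernel on the diagonal. By \eqref{eq:serre} there are isomorphisms
\[
\gamma_g\colon P_g\circ\omega_X^{-1}\to\omega_X^{-1}\circ P_g ,
\]
each unique up to $\cO(X)^*$. Over $U$ we can use $u_g$ to regard
$\gamma_g$ as a function $\lambda_g\in\cO(U)^*$. Then $g\mapsto\lambda_g$
is a homomorphism from $G$ to $\C(X)^*/\cO(X)^*$. This group embeds in
the group of divisors, so it is torsion-free. We may therefore normalize
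the $\gamma_g$ so that $\lambda_g=1$. They are then compatible with the
$\mu_{g,h}$ over $U$, and hence everywhere. In other words, the functor
$-\otimes\omega_X^{-1}$ is $G$-equivariant.

Let $\pi\colon T\to X$ be the total space of $\omega_X$. Its canonical
bundle is trivial. A quasi-coherent complex on $T$ is the same as a
quasi-coherent complex $F$ on $X$ with a map
$F\otimes\omega_X^{-1}\to F$. So $G$ acts on such complexes, commuting
with $\pi_*$ and $\pi^*$. Let $\widetilde P_g$ be the quasi-coherent
complexes on $T\times T$ which represent this action. The pushforwards of
$\widetilde P_g$ along the affine maps to $T\times X$ and to $X\times T$
are the pullbacks of $P_g$. Hence $\widetilde P_g$ is bounded and
coherent, and its support is proper over both factors.

Since $\lambda_g=1$, the action on $D(T)$ is trivial over $\pi^{-1}(U)$.
By Proposition \ref{prop:cy} each $\widetilde P_g$ is the structure sheaf
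of the diagonal. Pushing forward to $X\times T$ and restricting to the
zero section gives $P_g\cong\cO_\Delta$.
\end{proof}

In applications we are given a finite subgroup of $\Aut D(X)$ rather than
an action. Let $N(X)$ be the group of autoequivalences which are the
identity over some dense open set.

\begin{corollary}\label{cor:N}
Let $X$ be a smooth quasi-projective variety.
\begin{enumerate}[\upshape(1)]
\item Every finite subgroup of $N(X)$ is abelian.
\item Let $U\subset X$ be open and dense with $\cO(U)^*=\cO(X)^*$. Then
the group of autoequivalences which are the identity over $U$ is
torsion-free.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G\subset N(X)$ be finite, and let $U$ be a dense open set over which
all its elements are the identity. Choose kernels $P_g$ and isomorphisms
$\mu_{g,h}$ and $u_g$, with no compatibility required. Then
\[
\mu_{g,h}(u_g\circ u_h)=c(g,h)\,u_{gh}
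\]
for some $c(g,h)\in\cO(U)^*$. The $\mu_{g,h}$ are associative up to
$\cO(X)^*$. So $c$ is a $2$-cocycle with values in the torsion-free group
$M=\C(X)^*/\cO(X)^*$, on which $G$ acts trivially. Its class is an
element
\[
\delta\in H^2(G,M)=\Hom(G,M\otimes\Q/\Z).
\]

The class restricts to zero on $G_0=\ker\delta$. After shrinking $U$ we
can therefore rescale the $u_g$ so that $c$ takes values in $\cO(X)^*$ on
$G_0$, and then rescale the $\mu_{g,h}$ so that $c=1$ on $G_0$. These
$\mu_{g,h}$ are associative over $U$, and hence everywhere. They define
an action of $G_0$ which is trivial over $U$, so $G_0=1$ by Theorem
\ref{thm:newman}.

Thus $\delta$ is injective, which proves (1). In the situation of (2) we
have $\delta=0$, and so $G=1$.
\end{proof}

\begin{example}
Let $X\to Z$ be a projective resolution of a normal quasi-projective
variety, and let $U$ be the complement of the exceptional locus. Then
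$\cO(U)=\cO(Z)=\cO(X)$. So the autoequivalences which are the identity
over $U$ form a torsion-free group. This group contains every spherical
twist along an object supported on the exceptional locus. The statement
applies, for instance, to Springer resolutions, to Hilbert schemes of
points on surfaces, and to all projective crepant resolutions of
threefold singularities.
\end{example}

\begin{example}
The condition on units in Corollary \ref{cor:N}(2) is needed. Let $x$ and
$y$ be distinct points of an elliptic curve whose difference is torsion.
Then tensoring by $\cO(x-y)$ is a non-trivial autoequivalence of finite
order which is the identity away from $x$ and $y$.
\end{example}

\section{Birational autoequivalences and the Jordan property}
\label{sec:bir}

In this section $X$ is smooth and projective. Let $L=\omega_X^{\pm1}$ and
let $\Phi$ be an autoequivalence with kernel $P$. By \eqref{eq:serre},
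$\Phi$ induces an automorphism $s\mapsto s'$ of the graded ring
$\bigoplus_mH^0(X,L^m)$ such that $p_1^*s$ and $p_2^*s'$ act in the same
way on $P$ (see \cite[Proposition 6.1]{Hu}). In particular the two
sections have the same zeros on the support of $P$, and $\Phi$ restricts
to an equivalence
\begin{equation}\label{eq:local}
D(X_s)\longrightarrow D(X_{s'}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first construct $\rho$. Suppose that $X_s$ is affine and let
$y\in X_{s'}$. The support of $\Phi^{-1}(\cO_y)$ is proper and lies in
$X_s$, so it is finite. This object is simple and has no negative
self-extensions, so it is a shift of a skyscraper sheaf
\cite[Lemma 4.5]{Hu}. By the argument of \cite[Corollary 5.23]{Hu}, the
kernel of \eqref{eq:local} is then a shift of a line bundle on the graph
of an isomorphism $X_s\to X_{s'}$. In particular $X_{s'}$ is affine.
Hence $\Phi$ restricts to a standard autoequivalence $\rho(\Phi)$ of
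$D(U_X)$. The kernel $\mathcal T(X)$ of $\rho$ consists of the
autoequivalences which are the identity over $U_X$.

Next we show that $\cO(U_X)^*=\C^*$. Suppose that $mL\sim A+D$ with $A$
ample and $D$ effective, and let $x\notin D$. For $l\gg0$ there is a
divisor $A'\in|lA|$ which contains $D$ and misses $x$. Then $A'+lD$ is
the divisor of a section $s$ of $L^{lm}$, and $X_s=X\setminus A'$ is an
affine neighbourhood of $x$. So $X\setminus U_X$ lies in the augmented
base locus of $L$. The divisorial components of this locus are the
components of the negative part of the divisorial Zariski decomposition
of $L-\epsilon A$, for small $\epsilon>0$ \cite{ELMNP}. They are
therefore linearly independent modulo numerical equivalence
\cite[III.1.10]{Na}. Thus a unit on $U_X$ has divisor zero and is
constant. By Corollary \ref{cor:N}(2), $\mathcal T(X)$ is torsion-free.

Finally let $X$ be of general type with $H^1(X,\cO_X)=0$. Then
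$\Aut U_X\subset\Bir X$ is finite, and $\Pic U_X$ is a quotient of the
finitely generated group $\Pic X$. So the target of $\rho$ has a
torsion-free subgroup of finite index, and the preimage of this subgroup
is torsion-free. The bound on the order holds because $\rho$ is injective
on finite subgroups.
\end{proof}

If $\Phi(\cO_x)$ is a shift of a skyscraper sheaf for one point $x$, then
over a neighbourhood of $x$ the kernel is a shift of a line bundle on the
graph of a birational map $f_\Phi$ \cite[Corollary 6.14]{Hu}. So we have
an exact sequence
\[
1\longrightarrow N(X)\longrightarrow\Aut_{bir}D(X)
\longrightarrow\Bir X\times\Z .
\]

\begin{proposition}\label{prop:bir}
The group $\Aut_{bir}D(X)$ is Jordan.
\end{proposition}

\begin{proof}
Let $G\subset\Aut_{bir}D(X)$ be finite. We may replace $G$ by a subgroup
whose index is bounded in terms of $X$. We use Minkowski's theorem that
the finite subgroups of $\mathrm{GL}_r(\Q)$ have bounded order.

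For $g\in G$, the closure of the graph of $f_g$ is a component of the
support of the kernel. As in \cite{Ka}, it follows from \eqref{eq:serre}
and the negativity lemma that $f_g$ is a $K$-equivalence. So $f_g$ is an
isomorphism in codimension one, and $G$ acts on the rational
N\'eron--Severi group. We may assume that this action is trivial. Then
each $f_g$ fixes an ample class and so is an automorphism. The
automorphisms fixing an ample class form an algebraic group with finitely
many components. We may therefore assume that each $f_g$ lies in
$H=\Aut^0X$, and we put $g'=f_g^{-1}g\in N(X)$.

By \cite[Th\'eor\`eme 4.18]{Ro}, conjugation by an autoequivalence is an
automorphism of the algebraic group $H\times\Pic^0X$. Let $\overline H$
be the largest quotient of $H$ which is an abelian variety. We may assume
that $G$ acts trivially on the abelian variety $\overline H\times\Pic^0X$.
Then so does each $g'$. As $g'$ has trivial image in $\Bir X$,
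conjugation by $g'$ sends $a\in H$ to $(a,\lambda(a))$ for a homomorphism
$\lambda\colon H\to\Pic^0X$. This factors through $\overline H$, so it is
trivial. Thus $g'$ commutes with $H$.

It follows that $g\mapsto(f_g,g')$ is an injective homomorphism
$G\to H\times N(X)$. The image of $G$ in $N(X)$ is abelian by Corollary
\ref{cor:N}(1). Every algebraic group is Jordan \cite{MZ}, and applying
this to $H$ finishes the proof.
\end{proof}

For case (b) of Theorem \ref{thm:jordan} we follow Potter's treatment of
numerically trivial autoequivalences of a bielliptic surface \cite{Po},
applied to the fibres of the Iitaka fibration.

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
The first statement is Proposition \ref{prop:bir}. In case (a) we have
$\Aut D(X)=\Aut_{bir}D(X)$ by Theorem \ref{thm:main}. In case (b), by
Minkowski's theorem it is enough to show that an autoequivalence $\Phi$
acting trivially on $H^*(X,\Q)$ lies in $\Aut_{bir}D(X)$.

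The canonical ring is finitely generated \cite{BCHM}. Let $Z$ be its
$\operatorname{Proj}$, let $X^\circ\subset X$ be the complement of the
stable base locus of $K_X$, and let $F_z$ be the fibre of $X^\circ\to Z$
over $z$. The equivalences \eqref{eq:local} are linear over the rings
$\cO(X_s)=\cO(Z_s)$, up to the automorphism $z\mapsto z'$ of $Z$ induced
by $\Phi$. For general $z$, base change gives an equivalence
$D(F_z)\to D(F_{z'})$ which is compatible with pushforward to $X^\circ$.
So for $x\in F_z$ the object $\Phi(\cO_x)$ is the pushforward of an
object $\mathcal E\in D(F_{z'})$ with proper support, such that
\[
\Ext^*(\mathcal E,\mathcal E)\cong\textstyle\bigwedge^*\C^d,\qquad
\mathcal E\otimes\omega_{F_{z'}}\cong\mathcal E,\qquad d=\dim F_{z'}.
\]

The variety $F_{z'}$ is open in a smooth fibre $\widetilde F$ of a
resolution of the Iitaka fibration. By hypothesis $\widetilde F$ is
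birational to a variety $A$ which is abelian or bielliptic. As $A$ has no
rational curves, $\widetilde F\to A$ is a morphism. A pluricanonical form
on $X$ which is non-zero at $z'$ induces one on $\widetilde F$ with no
zeros on $F_{z'}$. But every pluricanonical form on $\widetilde F$
vanishes on the exceptional locus of $\widetilde F\to A$. So $F_{z'}$ is
an open subset of $A$, and we can regard $\mathcal E$ as an object of
$D(A)$.

De Jong and Olander \cite{dJO} proved that a simple object on an abelian
variety of dimension $d$, with no negative self-extensions and with
$\dim\Ext^1\leq d$, is a shift of a sheaf. If $A$ is abelian this applies
to $\mathcal E$. If $A$ is bielliptic, then $\mathcal E$ is the
pushforward of an object $\widetilde{\mathcal E}$ on the canonical cover,
because $\mathcal E\otimes\omega_A\cong\mathcal E$ \cite[\S2]{BM}. The
result then applies to $\widetilde{\mathcal E}$, since
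$\Ext^*(\widetilde{\mathcal E},\widetilde{\mathcal E})$ is a summand of
$\Ext^*(\mathcal E,\mathcal E)$.

In either case $\Phi(\cO_x)$ is a shift of a sheaf on $X$. It has the
Chern character of a point, so it is a shift of a skyscraper sheaf. Hence
$\Phi\in\Aut_{bir}D(X)$.

The last statement of the theorem follows because the general Iitaka
fibre is a point or an elliptic curve if $\kappa(X)\geq\dim X-1$, and is
birational to an abelian variety if $X$ has maximal Albanese dimension
\cite{Ka81}.
\end{proof}

\end{document}
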